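\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Exp{\mathbb{E}}
\newcommand\Bb{\mathbb{B}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Db{\mathbb{D}}
\newcommand\Gb{\mathbb{G}}
\newcommand\Hb{\mathbb{H}}
\newcommand\bu{\mathbf{u}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\weak{\rightsquigarrow}
\newcommand\weakP{\overset{\mathbb{P}}{\underset{\xi}{\rightsquigarrow}}}

\theoremstyle{definition}
\newtheorem{cond}{Condition}[section]
\newtheorem{remark}[cond]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[cond]{Theorem}

\begin{document}

\title{A short proof of the limit theorem behind a test for Archimedeanity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\"ucher, Dette and Volgushev on the weak
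convergence of the process that measures how far the empirical copula is from being
associative. The proof starts from Donsker's theorem and consists of three applications of
one differentiation rule for sequences of points. It needs no estimates near the boundary
of the unit square. Weak convergence of the empirical copula process, which the original
proof takes as given, is obtained on the way. The same reasoning shows that the multiplier
bootstrap is valid.
\end{abstract}

\section{Introduction}

Consider a continuous bivariate distribution function $F$ with margins $F_1$ and $F_2$. Its
copula is the unique distribution function $C$ on $[0,1]^2$ with uniform margins such that
$F(x_1,x_2)=C(F_1(x_1),F_2(x_2))$ [see \cite{sklar}]. Many of the copulas used in practice
are Archimedean. This class can be described without mentioning a generator: it consists of
the copulas that satisfy $C(u,u)<u$ on $(0,1)$ and are \textit{associative}, that is,
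\begin{equation}\label{asso}
  C(x,C(y,z))=C(C(x,y),z)\qquad\text{for all }(x,y,z)\in[0,1]^3
\end{equation}
[see \cite{ling} and Theorem 4.1.6 in \cite{nelsen}].

\cite{jaworski} suggested checking \eqref{asso} at a single point $(x,y,y)$, with the
empirical copula in place of $C$. \cite{bdv} obtained a global test by regarding the
difference of the two sides as a process on the whole cube. Their main theorem [Theorem 2.2;
we refer to the arXiv version throughout] gives the weak limit of this process under a
smoothness condition that allows the partial derivatives of $C$ to be discontinuous at the
boundary of the square.

These discontinuities cause work at three places in their proof. First, the proof imports
the weak convergence of the empirical copula process from \cite{segers}, who uses the
Bahadur--Kiefer approximation and a separate estimate on strips along the boundary. An
alternative derivation by \cite{bv} differentiates a quantile map and a composition map,
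distinguishing the faces of the cube [see \cite{no} for a generalization]. Second, the
associativity functional is shown to be Hadamard differentiable by bounding a remainder on
three regions, according as $C(y,z)$ belongs to $\{0,1\}$, is close to this set or is far
from it. Third, the middle region calls for a geometric comparison between level sets of $C$
and neighbourhoods of the set where $C\in\{0,1\}$.

The purpose of this note is to replace all three steps by a single rule, formula
\eqref{rule} below. On a compact set, uniform convergence to a continuous limit can be
checked along convergent sequences of points. The limit of such a sequence is either on the
boundary or it is not, so the region ``close to the boundary'' never appears. Moreover,
inserting the empirical quantiles into the empirical distribution function and inserting the
empirical copula into itself become instances of the same computation, and the output of the
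first is the input of the second.

The ingredients are not new. Convergence along sequences of points is the classical notion of
continuous convergence [see \cite{cara}]. Pointwise criteria of this kind, and the extended
continuous mapping theorem, were used for empirical copulas by \cite{bsv}; for the latter
tool see also \cite{bk}. The use of the mean value theorem, and the observation that a
bounded derivative does no harm where the factor next to it vanishes, come from \cite{segers}
and \cite{bdv}. Our contribution is to combine them so that no uniform remainder estimate is
left to prove. Section \ref{sec:main} contains the theorem and its proof, and Section
\ref{sec:boot} treats the bootstrap in the same way. The additional statistic by which
\cite{bdv} check the inequality $C(u,u)<u$ is not discussed here.

\section{Testing Associativity}

\subsection{The associativity process and its weak limit}\label{sec:main}

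Let $\mathbf X_i=(X_{i1},X_{i2})$, $i=1,\dots,n$, be an i.i.d.\ sample from $F$, with
empirical distribution function $F_n$ and marginal empirical quantile functions
$F_{n1}^-,F_{n2}^-$. The empirical copula is $C_n(\bu)=F_n(F_{n1}^-(u_1),F_{n2}^-(u_2))$,
the empirical copula process is $\Cb_n=\sqrt n\,(C_n-C)$, and our object of study is
\[
  \Hb_n(x,y,z)=\sqrt n\,\{C_n(x,C_n(y,z))-C_n(C_n(x,y),z)\},\qquad (x,y,z)\in[0,1]^3 .
\]
Write $G_n$ for the empirical distribution function of the vectors
$(F_1(X_{i1}),F_2(X_{i2}))$, and $G_{n1},G_{n2}$ for its margins. After discarding a null
set, these vectors lie in $(0,1)^2$, have no ties in either coordinate, and have the same
ranks as the $\mathbf X_i$. With $G_{np}^-(s)=\inf\{t\in[0,1]:G_{np}(t)\ge s\}$ we therefore
have
\begin{equation}\label{ranks}
  C_n(\bu)=G_n(G_{n1}^-(u_1),G_{n2}^-(u_2)),\qquad 0\le G_{np}(G_{np}^-(s))-s\le 1/n .
\end{equation}
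[Here $F_{np}^-(0)=-\infty$. If the sample minimum is taken as the quantile of order zero,
for both $F_{np}$ and $G_{np}$, then \eqref{ranks} and all that follows remain true.] The
smoothness assumption is the one introduced by \cite{segers}.

\begin{cond}\label{cond}
\emph{For each $p\in\{1,2\}$, the derivative $\dot C_p=\partial C/\partial u_p$ exists at
every point of $V_p=\{\bu\in[0,1]^2:0<u_p<1\}$ and is continuous on $V_p$.}
\end{cond}

We put $\dot C_p=0$ outside $V_p$. These values will only multiply zeros in the limit
processes, so the choice is immaterial. Since a copula is nondecreasing and $1$-Lipschitz in
each variable, $0\le\dot C_p\le1$. For a function $\beta$ on $[0,1]^2$ let
$\beta^{(1)}(s)=\beta(s,1)$, $\beta^{(2)}(s)=\beta(1,s)$ and
\[
  \Gamma\beta(\bu)=\beta(\bu)-\dot C_1(\bu)\beta^{(1)}(u_1)-\dot C_2(\bu)\beta^{(2)}(u_2).
\]
Finally, let $Z=\{\bu:C(\bu)\in\{0,1\}\}$, and let $\Db_0$ be the space of continuous
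functions on $[0,1]^2$ that vanish on $Z$. Every point of $Z$ is an extremum of $C$, so both
$\dot C_1$ and $\dot C_2$ vanish on $Z$. Also, $Z$ contains $(0,1)$, $(1,0)$ and $(1,1)$.
Hence
\begin{equation}\label{zero}
  \beta^{(p)}(0)=\beta^{(p)}(1)=0\quad\text{and}\quad\Gamma\beta=0\text{ on }Z
  \qquad\text{for all }\beta\in\Db_0 .
\end{equation}

We use three textbook facts. The space $\ell^\infty(T)$ of bounded functions on $T$ carries
the supremum norm $\|\cdot\|$, and $\weak$ denotes weak convergence as in \cite{vw}. In
deterministic statements, $n$ may run through any subsequence of the integers.

\begin{itemize}
\item[(F1)] \textit{Donsker's theorem} [Example 2.1.3 in \cite{vw}]. The process
$\Bb_n=\sqrt n\,(G_n-C)$ converges weakly in $\ell^\infty([0,1]^2)$ to a centered Gaussian
field $\Bb_C$ with continuous paths and covariance $C(\bu\wedge\bv)-C(\bu)C(\bv)$. The
variance is zero on $Z$, so $\Bb_C\in\Db_0$ almost surely by continuity.

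\item[(F2)] \textit{The extended continuous mapping theorem} [Theorem 1.11.1 in \cite{vw}].
Let $\Psi_n$ and $\Psi$ map subsets $\Db_n$ and $\Db_0$ of one metric space into another.
Suppose that $\Psi_n(\beta_n)\to\Psi(\beta)$ whenever $\beta_n\in\Db_n$ and
$\beta_n\to\beta\in\Db_0$. If $Y_n$ takes values in $\Db_n$, $Y$ is Borel measurable and
separable with values in $\Db_0$, and $Y_n\weak Y$, then $\Psi_n(Y_n)\weak\Psi(Y)$.

\item[(F3)] \textit{Continuous convergence.} For real functions on a compact metric space,
say that $f_n\to f$ \textit{continuously} if $f_n(t_n)\to f(t)$ whenever $t_n\to t$. This
holds if and only if $f$ is continuous and $f_n\to f$ uniformly.

[Sufficiency is the triangle inequality. Conversely, continuous convergence passes to
subsequences. Given $t_k\to t$, pick $n_k\uparrow\infty$ with $f_{n_k}(t_k)-f(t_k)\to0$; then
$f(t_k)\to f(t)$, so $f$ is continuous. Thus $f_{n_k}(t_k)-f(t_k)\to0$ for all
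$n_k\uparrow\infty$ and all convergent $(t_k)$, which by compactness is uniform convergence.]
\end{itemize}

With $\Gb_C=\Gamma\Bb_C$, the result of \cite{bdv} reads as follows.

\begin{theorem}\label{main}
Let $C$ be an associative copula for which Condition \ref{cond} holds. Then
$\Hb_n\weak\Hb_C$ in $\ell^\infty([0,1]^3)$, where
\begin{equation}\label{limit}
\begin{split}
  \Hb_C(x,y,z)={}&\Gb_C(x,C(y,z))+\dot C_2(x,C(y,z))\,\Gb_C(y,z)\\
   &-\Gb_C(C(x,y),z)-\dot C_1(C(x,y),z)\,\Gb_C(x,y).
\end{split}
\end{equation}
\end{theorem}

\noindent\textbf{Proof.}
By \eqref{ranks}, $\Hb_n$ is a function of $\Bb_n$. In view of (F1) and (F2) we may therefore
treat the samples as deterministic and assume that $\Bb_n\to\beta\in\Db_0$ uniformly. Put
$\gamma=\Gamma\beta$. By (F3) it suffices to show that $\Hb_n$ converges continuously to the
right-hand side of \eqref{limit} with $\gamma$ in place of $\Gb_C$.

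We use the following rule, which is verified at the end of the proof.
\begin{quote}
\textit{Let $\sqrt n\,(A_n-C)\to a$ continuously on $[0,1]^2$. Let $\bu_n,\bv_n\in[0,1]^2$
satisfy $\bu_n\to\bu$ and $\sqrt n\,(\bv_n-\bu_n)\to(h_1,h_2)\in\R^2$, where $h_p=0$ whenever
$u_p\in\{0,1\}$. Then}
\begin{equation}\label{rule}
  \sqrt n\,\{A_n(\bv_n)-C(\bu_n)\}\to a(\bu)+\dot C_1(\bu)h_1+\dot C_2(\bu)h_2 .
\end{equation}
\end{quote}

First let $\bu_n\to\bu$ be arbitrary and take $v_{np}=G_{np}^-(u_{np})$. By \eqref{ranks},
\[
  \sqrt n\,(v_{np}-u_{np})=-\Bb_n^{(p)}(v_{np})+O(n^{-1/2}).
\]
The right-hand side is bounded, so $v_{np}\to u_p$, and hence it converges to
$h_p=-\beta^{(p)}(u_p)$. By \eqref{zero} the rule applies with $A_n=G_n$. Since
$G_n(\bv_n)=C_n(\bu_n)$, it gives $\Cb_n(\bu_n)\to\gamma(\bu)$. In other words,
\begin{equation}\label{ecp}
  \sqrt n\,(C_n-C)\to\gamma\quad\text{continuously}.
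\end{equation}

Now let $(x_n,y_n,z_n)\to(x,y,z)$ and take
\[
  A_n=C_n,\qquad \bu_n=(x_n,C(y_n,z_n)),\qquad \bv_n=(x_n,C_n(y_n,z_n)).
\]
By \eqref{ecp} we have $h_1=0$ and $h_2=\gamma(y,z)$, and by \eqref{zero} the latter is zero
if $C(y,z)\in\{0,1\}$. So the rule applies again and yields
\begin{multline*}
  \sqrt n\,\{C_n(x_n,C_n(y_n,z_n))-C(x_n,C(y_n,z_n))\}\\
  \to\gamma(x,C(y,z))+\dot C_2(x,C(y,z))\,\gamma(y,z).
\end{multline*}
With $\bu_n=(C(x_n,y_n),z_n)$ and $\bv_n=(C_n(x_n,y_n),z_n)$ it yields in the same way
\begin{multline*}
  \sqrt n\,\{C_n(C_n(x_n,y_n),z_n)-C(C(x_n,y_n),z_n)\}\\
  \to\gamma(C(x,y),z)+\dot C_1(C(x,y),z)\,\gamma(x,y).
\end{multline*}
By associativity the difference of the two left-hand sides is $\Hb_n(x_n,y_n,z_n)$, and the
difference of the limits is the required one.

We finally verify \eqref{rule}. As $\bv_n\to\bu$, we have
$\sqrt n\,\{A_n(\bv_n)-C(\bv_n)\}\to a(\bu)$. Each section of $C$ is continuous on $[0,1]$
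and differentiable on $(0,1)$. Changing one coordinate at a time, the mean value theorem
therefore provides points $\bw_{n,1},\bw_{n,2}\to\bu$ with
\[
  \sqrt n\,\{C(\bv_n)-C(\bu_n)\}=\sum_{p=1}^2\dot C_p(\bw_{n,p})\,\sqrt n\,(v_{np}-u_{np}).
\]
The $p$-th summand tends to $\dot C_p(\bu)h_p$, because either $0<u_p<1$ and $\dot C_p$ is
continuous at $\bu$, or $h_p=0$ and $\dot C_p$ is bounded. \qed

\medskip

By the continuous mapping theorem, the Kolmogorov--Smirnov statistic $\|\Hb_n\|$ and the
Cram\'er--von Mises statistic $\int\Hb_n^2$ converge weakly to $\|\Hb_C\|$ and $\int\Hb_C^2$,
respectively.

\begin{remark}\label{rem}~\\
(a) Together with (F2) and (F3), statement \eqref{ecp} gives $\Cb_n\weak\Gb_C$ for every
copula satisfying Condition \ref{cond}. This is the bivariate case of the limit theorem in
Proposition 3.1 of \cite{segers}.

\smallskip\noindent
(b) Associativity entered only in the subtraction. For any copula satisfying Condition
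\ref{cond} the proof shows that $\Hb_n-\sqrt n\,\Delta\weak\Hb_C$, where
$\Delta(x,y,z)=C(x,C(y,z))-C(C(x,y),z)$. If \eqref{asso} fails, then $\Delta$ is continuous
and not identically zero, so both statistics tend to infinity in probability.
\end{remark}

\subsection{The multiplier bootstrap}\label{sec:boot}

Critical values are obtained by replacing the unknown quantities in \eqref{limit}. Let
$\theta=(A,D_1,D_2)$ be a triple of bounded functions on $[0,1]^2$, where $A$ has values in
$[0,1]$. For $\beta\in\ell^\infty([0,1]^2)$ set
$g(\bu)=\beta(\bu)-D_1(\bu)\beta^{(1)}(u_1)-D_2(\bu)\beta^{(2)}(u_2)$ and
\begin{align*}
  L_\theta\beta(x,y,z)={}&g(x,A(y,z))+D_2(x,A(y,z))\,g(y,z)\\
   &-g(A(x,y),z)-D_1(A(x,y),z)\,g(x,y).
\end{align*}
Then $\Hb_C=L\Bb_C$, where $L$ is the bounded linear operator belonging to
$\theta=(C,\dot C_1,\dot C_2)$.

Let $\xi=(\xi_1,\dots,\xi_n)$ be multipliers independent of the data. Following
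\cite{kosorok}, we write $Y_n\weakP Y$ if
\begin{equation}\label{bl}
  \sup_{f\in BL_1}|\Exp_\xi f(Y_n)-\Exp f(Y)|\qquad\text{and}\qquad
  \Exp_\xi f(Y_n)^*-\Exp_\xi f(Y_n)_*\quad(f\in BL_1)
\end{equation}
tend to zero in outer probability. Here $BL_1$ is the class of $1$-Lipschitz functions
bounded by $1$, $\Exp_\xi$ integrates over the multipliers, and the asterisks denote
measurable majorants and minorants. Like \cite{bdv}, we start from a process $\alpha_n^\xi$
with $\alpha_n^\xi\weakP\Bb_C$, such as the multiplier process of \cite{bd}. Given estimators
$\hat D_{np}$ of $\dot C_p$, put
\[
  \hat\theta_n=(C_n,\hat D_{n1},\hat D_{n2}),\qquad \Hb_n^\xi=L_{\hat\theta_n}\alpha_n^\xi .
\]
The next result is Theorem 2.3 of \cite{bdv}. [The last line of their expanded formula for
$\Hb_n^\xi$ is printed with a plus sign; \eqref{limit} requires a minus sign.]

\begin{theorem}\label{boot}
Let Condition \ref{cond} hold and let $\alpha_n^\xi\weakP\Bb_C$. Suppose that
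$\|\hat D_{np}\|\le K$ for a constant $K$ and all $n,p$, and that
$\sup_{\bu:\,\delta\le u_p\le1-\delta}|\hat D_{np}(\bu)-\dot C_p(\bu)|\to0$ in probability
for $p=1,2$ and every $\delta\in(0,1/2)$. Then $\Hb_n^\xi\weakP\Hb_C$.
\end{theorem}

\noindent\textbf{Proof.}
We may assume $K\ge1$. Let $\Theta_n$ be the set of triples with $\|A-C\|\le\rho_n$,
$\|D_p\|\le K$ and $|D_p-\dot C_p|\le\rho_n$ on $\{\rho_n\le u_p\le1-\rho_n\}$. By the
assumptions and Remark \ref{rem}(a), we can let $\rho_n\downarrow0$ so slowly that
$\hat\theta_n\in\Theta_n$ with probability tending to one.

Take any $\theta_n=(A_n,D_{n1},D_{n2})\in\Theta_n$. The alternative in the last sentence of
the preceding proof shows that
\begin{equation}\label{prod}
  D_{np}(\bw_n)\,k_n\to\dot C_p(\bu)\,k
\end{equation}
whenever $\bw_n\to\bu$ and $k_n\to k$, provided that $0<u_p<1$ or $k=0$. Let
$\beta_n\to\beta\in\Db_0$ uniformly, and let $g_n$ be the function $g$ built from $\theta_n$
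and $\beta_n$. By \eqref{zero} and \eqref{prod} with $k_n=\beta_n^{(p)}(w_{np})$, we have
$g_n\to\Gamma\beta$ continuously. Using \eqref{zero} and \eqref{prod} again, with
$k_n=g_n(y_n,z_n)$ and with $k_n=g_n(x_n,y_n)$, we find that
$L_{\theta_n}\beta_n\to L\beta$ continuously, hence uniformly. As the $\theta_n$ were
arbitrary and $L\beta_n\to L\beta$, it follows that
\[
  R_n(\beta_n):=\sup_{\theta\in\Theta_n}\|L_\theta\beta_n-L\beta_n\|\to0 .
\]

Taking expectations in \eqref{bl} shows that $\alpha_n^\xi\weak\Bb_C$ unconditionally. Thus
$R_n(\alpha_n^\xi)\weak0$ by (F2), and so
$\varepsilon_n=\min\{2,\|\Hb_n^\xi-L\alpha_n^\xi\|\}$ tends to zero in outer probability.
Since $L$ is Lipschitz, $L\alpha_n^\xi\weakP\Hb_C$. Replacing $L\alpha_n^\xi$ by $\Hb_n^\xi$
changes each quantity in \eqref{bl} by at most $2\Exp_\xi\varepsilon_n^*$, and the
expectation of this bound tends to zero. \qed

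\end{document}
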